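# Finite-dimensional models for moduli spaces of non-compact curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which non-compact curves in a complex space of arbitrary dimension have a local moduli space defined by finitely many equations in a Banach space. This space can then be taken to be the product of a finite-dimensional germ and a Hilbert ball. Every curve in a manifold of dimension at most three has this property, and the bound three is sharp.

## 0. Introduction and basic notation

**0.1.** Throughout, $X$ is a complex space of any dimension, possibly singular or non-reduced. A *curve* in $X$ is a closed complex subspace $C$ of dimension at most one. Multiple components and embedded points are allowed. We write $|C|$ for the support, $\mathcal I_C$ for the ideal sheaf, and $\mathcal N_C=\mathcal Hom(\mathcal I_C,\mathcal O_C)$. The *components* of $C$ are the one-dimensional irreducible components of $|C|$.

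**0.2.** We use Banach analytic spaces in the sense of Douady [Dou], mostly as germs at a base point $0$. A *holomorphic family* of curves over such a space $T$ is a $T$-anaflat subspace of $T\times X$. This means that, in local embeddings $X\subset\mathbb C^n$, its structure sheaf has finite free resolutions which remain resolutions on the fibres. For finite-dimensional $T$ this is flatness.

A family over a topological space $T$ is *continuous* if, locally on $T\times X$, it is induced from a holomorphic family by a continuous map. For divisors on a smooth surface, these are the two kinds of families considered by Shevchishin [Sh].

**0.3. Definition.** A Banach analytic germ is *of finite type* if it is defined in a Banach space by finitely many holomorphic functions. It is *split* if it is isomorphic to $M_0\times B$, where $M_0$ is a finite-dimensional germ, possibly non-reduced, and $B$ is the germ of a Hilbert space.

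The second property is strictly stronger. For example, the cone $\{\sum x_i^2=0\}\subset\ell^2$ has an isolated singularity and is not split.

**0.4. Definition.** A curve $C$ is *unobstructed at* $x$ if every flat deformation of the germ $(C,x)\subset(X,x)$ over an Artinian base extends to every larger Artinian base. A component is *obstructed* if this fails at all but countably many of its points. We denote the union of the obstructed components by $O(C)$.

**0.5.** Let $C^*$ be a curve. An open set $U\Subset X$ is *adapted* to $C^*$ if there is a holomorphic function $z$ on a neighbourhood $V$ of $|C^*|\cap\partial U$ such that:

- $U\cap V=\{|z|<1\}$;
- $C^*\cap V$ has no embedded points;
- $z$ makes $|C^*|\cap V$ a finite unbranched covering, possibly empty, of an annulus around the unit circle.

A curve in $U$ near $C^*\cap U$ is *bordered* if its intersections with the fibres of $z$ have boundary values of Sobolev class $L^{1,2}$ on that circle; see 3.1. On a surface this is one of the boundary conditions of [Sh].

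**0.6.** The Main Theorem of [Sh] provides a moduli space of finite type around any compact subset of a divisor on a smooth surface. We prove the following.

**Main Theorem.** *Let $C^*$ be a curve in a complex space $X$. For every adapted $U$, the bordered curves near $C^*\cap U$ form a holomorphic family $\mathcal C$ over a Banach analytic germ $\mathcal M(U)$, universal for continuous and for holomorphic families of bordered curves. In particular, a continuous (resp. holomorphic) family $\{C_t\}$ in $X$ with $C_0=C^*$ determines near $0$ a continuous map (resp. a morphism) $F$ to $\mathcal M(U)$ with $C_t\cap U=\mathcal C_{F(t)}$.*

*For a compact set $K\subset|C^*|$ the following are equivalent:*

*(a) every connected component of $O(C^*)$ which meets $K$ is compact;*

*(b) $\mathcal M(U)$ is of finite type for some adapted $U\supset K$;*

*(c) $\mathcal M(U)$ is split for some adapted $U\supset K$.*

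**0.7.** Condition (a) holds for all curves in manifolds of dimension at most three, and fails for some curve in $\mathbb C^n$ for every $n\ge4$ (Corollary 4.2). Thus the theorem of [Sh] extends to threefolds with arbitrary multiplicities. Conclusion (c) appears to be new already for surfaces.

In codimension greater than one, subspaces and cycles give different moduli problems. The difficulty with cycles is pointed out at the end of [Sh]. Theorem 4.6 gives the exact criterion for them as well: in a manifold of dimension at least three, $O(C^*)$ has to be replaced by the union of the multiple components.

**0.8.** Besides [Sh], the closest earlier result is due to Ivashkovich and Shevchishin [IvSh]. They construct complete families of finite type for stable maps from bordered nodal curves to manifolds. Statement (c) is modelled on the theorem of Grinberg–Kazhdan and Drinfeld on formal arcs [GK], [Dr]. For related questions on holomorphic arcs see [KN].

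The main step is to adjoin to $X$ a finite jet of the variable curve along each compact component. This is a dilatation in the sense of Néron, and it makes the compact components exceptional in a *finite-dimensional* family of ambient spaces. The curves then become projective over a disc. Their free resolutions are sections of a finite-dimensional space over this disc, and flows of vector fields split the space of sections.

The existence proof for $\mathcal M(U)$ follows Douady's compactness argument. Section 2 is a variant of the distorted cylinder of [Sh].

## 1. The local situation

**1.1. Slices.** A *projection* for a curve $C$ is a holomorphic map $z:V\to D$, with $V\subset X$ and $D\subset\mathbb C$ open, such that $C\cap V\to D$ is finite and flat. Let $\mathcal H\to D$ be the relative Douady space of finite subspaces of the fibres of $z$. The curve defines a section $\sigma$ of $\mathcal H$.

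Since $z-\zeta$ is not a zero divisor in $\mathcal O_C$, a resolution of $\mathcal O_C$ in the graph embedding stays exact on $\{z=\zeta\}$. So, near $C$, anaflatness over a germ $T$ is equivalent to anaflatness over $T\times D$. The universal property of the Douady space holds over Banach analytic bases [Dou, §9]. Hence deformations of $C\cap V$ correspond to sections $T\times D\to\mathcal H$ extending $\sigma$, both taken as germs along the central fibre. We call this section the *slices* of the deformation.

In particular, $z_*\mathcal N_C$ is the $\mathcal O_D$-module of vertical tangent vectors along $\sigma$.

**1.2. Spaces of sections.** For a disc or annulus $D$, let $\mathcal A(D)$ consist of the holomorphic functions with derivative in the Hardy class $H^2$. It is a Hilbert space and a Banach algebra. For $A(r,R)=\{r<|\zeta|<R\}$, the Laurent decomposition $\phi=\phi^++\phi^-$ gives
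$$\mathcal A(r,R):=\mathcal A(A(r,R))=\mathcal A_R^+\oplus\mathcal A_r^- .$$

Let $S$ be a finite-dimensional germ and $\tilde D$ a neighbourhood of $\bar D$. Let $W\to S\times\tilde D$ be a holomorphic map with a section $\sigma$ over $\{0\}\times\tilde D$. A Stein subvariety has a Stein neighbourhood [Siu]. So near $\sigma(\bar D)$ we can write
$$W=\{F(s,\zeta,w)=0\},\qquad w\in\mathbb C^M,\qquad \sigma=0,$$
where $F$ has finitely many components, including the equations of $S$. Put
$$\Gamma_S(D,W)=\{(s,\phi):\ \phi\in\mathcal A(D)^M,\ F(s,\zeta,\phi(\zeta))=0\}.$$
This Banach analytic germ does not depend on the embedding. We omit $S$ when it is a point. If in that case $W\to\tilde D$ is smooth along $\sigma$, the tubular neighbourhood theorem allows us to take $F=0$.

We shall use the following observation twice. Let $F(\zeta,w)\not\equiv0$ have lowest homogeneous part $F_k$ in $w$. Then
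$$w=t^av(\zeta)+O(t^{a+1})\quad\Longrightarrow\quad F(\zeta,w)=t^{ak}F_k(\zeta,v(\zeta))+O(t^{ak+1}).\tag{1.1}$$

**1.3. Lemma.** *Let a projection map $|C|\cap V$ biholomorphically onto a disc $D$, and let $C_1$ be the component containing $|C|\cap V$. For $\zeta$ outside a discrete subset of $D$:*

*i) if $C_1$ is not obstructed, then $\mathcal H\to D$ is smooth at $\sigma(\zeta)$;*

*ii) if $C_1$ is obstructed, then near $\sigma(\zeta)$ one has $\mathcal H=\{F=0\}\subset D\times\mathbb C^m$, with $\sigma=0$, $F=O(|w|^2)$ and $F\not\equiv0$.*

**1.4. Proof.** The non-smooth locus of $\mathcal H\to D$ is analytic, so its preimage under $\sigma$ is discrete or all of $D$. In the first case $C$ is unobstructed off this discrete set, since germs of sections of a smooth map lift.

In the second case, the Jacobian of the equations has locally constant rank along $\sigma$ off a discrete set. Eliminating variables there gives the description in ii). Choose $v\in\mathbb C^m$ with $F_k(\cdot,v)\not\equiv0$. By (1.1), the first order deformation $w=tv$ does not extend modulo $t^{k+1}$. So $C$ is obstructed off a discrete set.

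Such projections exist near every point of $C_1$ outside a discrete set, whose complement is connected. Hence the case which occurs depends only on $C_1$. ∎

**1.5. Lemma.** *Let $D$ be a disc and $W=\{F(\zeta,w)=0\}$, with $w\in\mathbb C^m$, $F(\zeta,0)=0$ and $F\not\equiv0$. Let $\kappa:\mathcal M\to\Gamma(D,W)$ be a morphism. Suppose that $d\kappa(T_0\mathcal M)$ contains a $\mathbb C[\zeta]$-module whose values at some point of $D$ span $\mathbb C^m$. Then $\mathcal M$ is not of finite type.*

**1.6. Proof.** The values span $\mathbb C^m$ on an open set, so the module contains $v$ with $F_k(\zeta,v(\zeta))\not\equiv0$. Suppose that $\mathcal M$ is defined by $c$ equations. Choose a subspace $L\subset T_0\mathcal M$ which $d\kappa$ maps isomorphically onto $\{pv:\deg p\le c\}$.

Since $\dim L=c+1$, the germ $L\cap\mathcal M$ contains a non-constant holomorphic arc. Its image under $\kappa$ has the form $t^apv+O(t^{a+1})$ with $p\ne0$. By (1.1), $p^kF_k(\zeta,v)=0$, a contradiction. ∎

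An *Artinian point* of a germ is a morphism to it from the spectrum of a local Artinian $\mathbb C$-algebra $R$. A morphism $N\to\mathcal M$ is *formally smooth* if
$$N(R')\to N(R)\times_{\mathcal M(R)}\mathcal M(R')$$
is onto for every surjection $R'\to R$. Such a surjection is *small* if its kernel is one-dimensional.

**1.7. Lemma.** *Let $N=M_0\times B$ be split.*

*i) A morphism from $N$ to a Banach space which vanishes on all Artinian points is zero.*

*ii) Let $\mathcal M$ be a Banach analytic germ in a Hilbert space $E$, with $T_0\mathcal M$ of finite codimension. If there is a formally smooth morphism $\gamma:N\to\mathcal M$, then $\mathcal M$ is split.*

**1.8. Proof.** Embed $M_0$ in its tangent space $\mathbb C^a$, with coordinates $u$ and ideal $J$.

i) Grauert's division theorem [Gr2] gives generators $g_j$ of $J$ and, for suitable arbitrarily small polyradii, a decomposition $f=\sum g_jQ_jf+Q_0f$. The linear operators $Q_j$ are bounded for the weighted $\ell^1$-norm on power series, and $Q_0$ vanishes on $J$. They therefore act on series with coefficients in any Banach space.

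Let $f(u,b)$ represent the morphism. Fix $b$ and a continuous linear form $\lambda$. By Krull's intersection theorem, each Taylor coefficient in $t$ of $\lambda f(u,tb)$ lies in $J$. Hence $Q_0f=0$, and $f=\sum g_jQ_jf$.

ii) Finitely many scalar equations of $\mathcal M$ define a submanifold with tangent space $T_0\mathcal M$. So we may assume $E=T_0\mathcal M$. Extend $\gamma$ to $\mathbb C^a\times B$. Its differential is onto; let $L$ be a closed complement of the kernel. Identify the germ of $E$ with that of $L$ by $\gamma|_L$. Then $N_1=N\cap L$ is a subgerm of $\mathcal M$. It is the preimage of $M_0$ under a linear map $L\to\mathbb C^a$, hence split: $N_1=M_1\times B_1$.

We claim that every Artinian point $x\in\mathcal M(R')$ lies in $N_1$. Take a small surjection $R'\to R$. By induction on the length, $x|_R\in N(R)$, and formal smoothness extends this point to $x'\in N(R')$. The difference $x-x'$ has coefficients in the kernel, and the equations of $N$ have no linear terms. So $x\in N(R')$.

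Let $\Phi$ be the equation of $\mathcal M$, and let $g_1,\dots,g_p$ minimally generate the ideal of $M_1$. By the claim, the restrictions of the functions $\lambda\Phi$ to $\{b_1=0\}$ generate this ideal. Choose $p$ of them whose restrictions still generate it. Since $N_1\subset\mathcal M$, we have $\lambda_i\Phi=\sum A_{ij}g_j$ with holomorphic $A_{ij}$, and minimality makes $A(0)$ invertible. Thus the $g_j$ vanish on $\mathcal M$, and $\mathcal M=N_1$. ∎

**1.9. Lemma.** *In 1.2, let $D$ be a disc and let $W\to S\times\tilde D$ be smooth along $\sigma(\partial D)$. Then $\Gamma_S(D,W)\cong M_0\times B$ is split, and $s$ factors through $M_0$. Moreover $T_0B=\Xi\,\mathcal A(D)^l$, where $\Xi$ is a matrix holomorphic near $\bar D$ whose columns span the vertical tangent spaces along $\sigma(\partial D)$.*

**1.10. Proof.** The vector fields $\sum\xi^j\partial/\partial w_j$ preserving the ideal $(F)$ form a coherent sheaf. By Theorems A and B, near $\sigma(\bar D)$ it has generators $\xi_1,\dots,\xi_l$ with $\xi_iF=M_iF$ for holomorphic matrices $M_i$. Let $\Xi$ be the matrix of their values along $\sigma$, and let $J=\partial_wF|_\sigma$.

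We have $J\Xi=0$. Near $\partial D$ both matrices have constant rank and $\ker J=\operatorname{im}\Xi$. Apply the Smith normal form over the principal ideal domain $\mathcal O(\bar D)$. The non-zero elementary divisors have no zeros on $\partial D$. So the operators
$$\mathcal A(D)^l\xrightarrow{\ \Xi\ }\mathcal A(D)^M\xrightarrow{\ J\ }\mathcal A(D)^p$$
have closed ranges, and $\ker J/\operatorname{im}\Xi$ is finite-dimensional.

For small $a\in\mathcal A(D)^l$, let $g_a$ be the time one flow of $\sum a_i(\zeta)\xi_i$. It acts holomorphically on pairs $(s,\phi)$ and fixes $s$. Along the flow $F$ satisfies a linear differential equation, so $F\circ g_a$ is $F$ multiplied by an invertible holomorphic matrix.

Put $B=(\ker\Xi)^\perp$ and $L=(\operatorname{im}\Xi)^\perp$. The map $(b,s,\phi)\mapsto g_b(s,\phi)$, with $b\in B$ and $\phi\in L$, is a local biholomorphism of the ambient spaces. It identifies $\Gamma_S(D,W)$ with $B\times M_0$, where
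$$M_0=\{(s,\phi):\ \phi\in L,\ F(s,\zeta,\phi)=0\}.$$
The differential of this last equation has closed range and finite-dimensional kernel. By the implicit function theorem, $M_0$ is finite-dimensional. ∎

## 2. Curves in a collar with two projections

**2.1.** Fix $0<r_0<r_1<r_2<1$. Let $z:V\to A$ be a projection, where $A$ is a neighbourhood of $\overline{A(r_0,1)}$. Assume that $\mathcal H\to A$ is smooth along $\sigma$, and identify $\mathcal H$ with $A\times(\mathbb C^m,0)$.

Let $S$ be a finite-dimensional germ, and let $Y$ be holomorphic on $S\times V$ with $Y(0,\cdot)=z$. Denote by $\mathcal H^Y\to S\times A$ the relative Douady space of $(s,Y)$. For a curve with $z$-slices $\phi$, write $\Theta_s\phi$ for its slices with respect to $Y(s,\cdot)$.

Extending the coordinates of $\mathcal H$ gives an embedding $j:\mathcal H^Y\to S\times A\times\mathbb C^m$ near $\sigma$. Applying $\Theta_s$ to the constant sections gives a map $\theta$ in the opposite direction. The composite $j\theta$ is the identity for $s=0$, so it is an automorphism near $\sigma$. Hence $j$ is an isomorphism, which we use as an identification.

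By 1.1, for annuli $A_2\Subset A_1\Subset A$, both $\Theta_s$ and the reverse operation $\Theta_s^{-1}$ are morphisms of germs $S\times\mathcal A(A_1)^m\to\mathcal A(A_2)^m$. For $s=0$ both are the restriction map.

**2.2. Lemma.** *Let $N=M_0\times B$ be split, with morphisms $s:M_0\to S$ and $\chi:N\to\mathcal A(r_0,r_2)^m$. Assume that $(d\chi(T_0B))^+$ has finite codimension in $(\mathcal A^+_{r_2})^m$. Then there is a split subgerm*
$$N'\cong M_0\times B'\quad\text{of}\quad N\times\mathcal A(r_1,1)^m$$
*whose ordinary and Artinian points are exactly the pairs $(\nu,\phi)$ for which the $Y$-slices $\chi(\nu)$ and the $z$-slices $\phi$ define the same curve on the overlap. The map $T_0N'\to(\mathcal A_1^+)^m$ given by $\phi^+$ has range of finite codimension.*

**2.3. Proof.** Put
$$\mu(\nu,\phi)=(\chi-\Theta_s\phi)^++(\Theta_s^{-1}\chi-\phi)^-\in\mathcal A(r_1,r_2)^m .$$
The first term is computed on a thin annulus with outer radius $r_2$, and the second on a thin annulus with inner radius $r_1$. In each case we change the projection only in the interior of a domain of definition, so $\mu$ is a morphism.

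For $s=0$ we have $\mu=\chi-\phi$. Consider the range of $d\mu$ on $T_0B\oplus\mathcal A(r_1,1)^m$. It contains $(\mathcal A^-_{r_1})^m$, so it has finite codimension and is closed. It also contains all polynomials, so it is the whole space. The implicit function theorem gives $N':=\mu^{-1}(0)\cong M_0\times B'$. A given $\phi^+$ comes from a tangent vector to $N'$ as soon as its restriction lies in $(d\chi(T_0B))^+$. This proves the last assertion.

If the two curves coincide, then $\mu=0$. For the converse, consider first an $R'$-point of $N'$ and a small surjection $R'\to R$ with kernel $\mathbb C\varepsilon$. By induction the curves coincide over $R$. Since $\Theta_0$ is the identity,
$$\chi-\Theta_s\phi=\Theta_s^{-1}\chi-\phi=\varepsilon\delta$$
for one holomorphic function $\delta$ on $A(r_1,r_2)$. The equation $\mu=0$ gives $\delta^+=\delta^-=0$.

By Lemma 1.7 i), the restriction of $\chi-\Theta_s\phi$ to a middle annulus now vanishes on all of $N'$. The assertion for ordinary points follows by analytic continuation. ∎

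**2.4. Remark.** The hypothesis on $d\chi$ will come from a standard property of Toeplitz operators. Let $G$ be an $m\times l$ matrix, holomorphic and of rank $m$ near $|\zeta|=r$. Then the map $a\mapsto(Ga)^+$ from $(\mathcal A_r^+)^l$ to $(\mathcal A_r^+)^m$ has range of finite codimension.

Indeed, choose a real analytic right inverse $G'$ on the circle. Then $(G(G'u)^+)^+=u-(G(G'u)^-)^+$. The operator $u\mapsto(G'u)^-$ is compact, because its values extend across the circle by a fixed amount.

## 3. Globalization

**3.1. Definition.** Let $U$ be adapted to $C^*$, and put $C=C^*\cap U$. A *holomorphic family of bordered curves* over a germ $T$ consists of:

i) a holomorphic family in $U$ with central fibre $C$, whose supports lie in any prescribed neighbourhood of $\overline{|C|}$ for parameters near $0$;

ii) a morphism $\phi:T\to\Gamma(A(r,1),\mathcal H)$, for some $r<1$, inducing its slices.

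Morphisms $\phi$ which agree after increasing $r$ are identified. Continuous families are defined in the same way. For Artinian or topological $T$, ii) is just a regularity condition. Any family in $X$ through $C^*$ restricts canonically to a family of bordered curves.

**3.2. Proposition.** *There is a universal family of bordered curves. Its base $\mathcal M(U)$ embeds in $(\mathcal A_1^+)^M\times\mathbb C^a$ for some $a$, with first coordinate $\phi^+$. Here $M$ refers to any embedding of $\mathcal H$ as in 1.2.*

**3.3. Proof.** We recall the local theory of [Dou, §§7–8]. Each point has arbitrarily small compact neighbourhoods $P$, the traces of $C$-privileged polycylinders, with the following properties.

- There is a Banach analytic germ $\mathcal G(P)$ carrying a deformation of $C$ in the interior of $P$.
- A deformation near $P$ over $T$ defines a morphism $T\to\mathcal G(P)$, compatible with base change, which induces it in the interior.
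- For $P'\Subset P$ in the same chart, the resulting morphism $\mathcal G(P)\to\mathcal G(P')$ is induced by a map of ambient spaces with compact differential.

Fix $r_0<r_1<r_2<1$ such that $z$ is a projection over a neighbourhood of $\overline{A(r_0,1)}$. Choose finitely many $P''_\alpha\Subset P'_\alpha\Subset P_\alpha$ in $U\setminus\{|z|\ge r_2\}$, such that the interiors of the $P''_\alpha$ and the collar $\{(r_1+r_2)/2<|z|<1\}$ cover $|C|$. Put
$$\mathcal P=\Gamma(A(r_1,1),\mathcal H)\times\prod_\alpha\mathcal G(P'_\alpha).$$
Write its points as $(\phi^+,y)$, where $y$ collects $\phi^-$ and the remaining coordinates.

Each factor carries a family. For two members of the covering, cover the part of $|C|$ lying in both closures by the interiors of further sets $P$, near which both families are defined. Equate the two morphisms $\mathcal P\to\mathcal G(P)$. Over the subgerm $\mathcal P_1$ defined by these equations, the families glue to a family of bordered curves.

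Conversely, a bordered family over $T$ is induced by a canonical morphism $T\to\mathcal P_1$. Here $\phi^+$ is given, and $\phi^-$ is read off from the slices near $|\zeta|=r_0$. The equation $F(\zeta,\phi)=0$ holds in $\mathcal A(r_1,1)$, because its positive part can be computed at the outer circle and its negative part at the inner one.

For $T=\mathcal P_1$ the canonical morphism has the form $(\phi^+,y)\mapsto(\phi^+,e(\phi^+,y))$. Define $\mathcal M(U)\subset\mathcal P_1$ by
$$y=e(\phi^+,y).$$
By compatibility with base change, the canonical morphism of any bordered family lands in $\mathcal M(U)$, and it is the only morphism to $\mathcal M(U)$ inducing that family. The same gluing shows that a continuous family is induced from a holomorphic one near any compact set. So its canonical map is continuous.

Finally, $e$ factors through $(\mathcal A^-_{r_0})^M\times\prod\mathcal G(P_\alpha)$, and therefore has an ambient extension with compact differential. Thus $y-e$ has Fredholm derivative in $y$. Project this equation to the range of that derivative. The implicit function theorem gives the required embedding. ∎

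**3.4. A modification of the ambient space.** Suppose that $C^*$ has finitely many compact components $\Sigma_i$, with union $\Sigma$. Fix the following data:

- a coherent ideal $\mathcal J$ with zero set $\Sigma$;
- points $p_i\in\Sigma_i$ at which $|C^*|$ is smooth;
- near each $p_i$, generators $g_j$ of $\mathcal J$ and a function $h$ restricting to a coordinate on $|C^*|$ centred at $p_i$.

After shrinking $X$ around $|C^*|$, the set $H=\{h=0\}$ is closed in $X$.

Let $k\ge1$, let $S$ be a finite-dimensional germ, and let $\hat g_j(s,x)$ be holomorphic near $(0,p_i)$ with $\hat g_j(0,\cdot)=g_j$. Shrinking again, define a space $\mathcal X$ over $S\times X$. Off $H$ it equals $S\times X$, and near $H$ it is
$$\{(s,x,u):\ h^ku_j=\hat g_j(s,x)\ \text{ for all } j\}.$$
The equations $s=0$, $u=0$ lift $|C^*|$ to a closed analytic set $|\tilde C|\subset\mathcal X$. We identify subsets of $|C^*|$ with their lifts.

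**3.5. Proposition.** *There is $k_0$, independent of $S$ and of the $\hat g_j$, such that the following holds for $k\ge k_0$.*

*i) The set $|\tilde C|$ has a holomorphically convex neighbourhood $\mathcal X^\circ$ whose Remmert reduction is an isomorphism near $|\tilde C|\setminus\Sigma$.*

*ii) For every compact $K\subset|\tilde C|$ there are $Y\in\mathcal O(\mathcal X^\circ)$, a disc $\tilde D$ centred at $0$, and an open set $K\subset\Omega\Subset\mathcal X^\circ$, such that $Y:|\tilde C|\cap\Omega\to\tilde D$ is proper and there is a locally closed embedding*
$$(s,Y,\iota):\Omega\to S\times\tilde D\times\mathbb P^n .$$

**3.6. Proof.** Near $|\tilde C|$, the fibre $\mathcal X_0$ does not depend on $S$ or the $\hat g_j$. Let $\tilde{\mathcal J}$ be the ideal on $\mathcal X_0$ which equals $\mathcal J$ off $H$ and is generated by the $u_j$ near $H$. Its zero set is $\Sigma$. Let $\nu$ be the normalization of $\Sigma$. Since $u_j=g_j/h^k$ off $H$,
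$$\nu^*\tilde{\mathcal J}/\text{torsion}\ \cong\ (\nu^*\mathcal J/\text{torsion})\otimes\mathcal O\Big(k\sum p_i\Big).$$
For large $k$ this bundle is ample. The torsion adds only projective spaces lying over points to the projectivization. Ampleness can be tested on irreducible components and after a finite surjection, so $\mathcal O(1)$ is ample on $\mathbb P(\tilde{\mathcal J}|_\Sigma)$.

By Grauert's criterion [Gr1, §3], $\Sigma$ then has a strongly pseudoconvex neighbourhood in $\mathcal X_0$ in which every irreducible compact analytic set of positive dimension lies in $\Sigma$. Indeed, the exceptional divisor of the blow-up of $\tilde{\mathcal J}$ has negative normal bundle. The squared norm of its canonical section is therefore strictly plurisubharmonic on a deleted neighbourhood.

We next use two results on holomorphic maps, neither of which requires flatness. If a fibre is strongly pseudoconvex, then each of its compact subsets has a neighbourhood which is 1-convex over a small Stein base [Ri]. Such a neighbourhood is holomorphically convex, and the exceptional set of its Remmert reduction is proper over the base [KS].

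Extend this reduction by the identity to a proper map $\pi:\mathcal X\to\mathcal X'$. Its fibres through $|\tilde C|$ are points or connected components of $\Sigma$. The analytic set $C'=\pi(|\tilde C|)$ has dimension at most one and contains no compact curve, so it is Stein. The preimage $\mathcal X^\circ$ of a Stein neighbourhood of $C'$ satisfies i).

By Bishop's theorem on special analytic polyhedra [GuRo, VII.C], some function in $\mathcal O(C')$ maps a relatively compact neighbourhood of $\pi(K)$ properly to a disc. Extend it to the Stein neighbourhood, and let $Y$ be its pull-back.

The line bundle with transition function $h$ has degree one on each $\Sigma_i$. It is thus ample on the fibres of $\pi$ over $C'$, and hence relatively ample near them. By Theorem A on the Stein base, sections of a high power embed a neighbourhood of any given compact part of $|\tilde C|$ in a projective space. This gives $\iota$. ∎

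**3.7. Theorem.** *If every connected component of $O(C^*)$ meeting $K$ is compact, then $\mathcal M(U)$ is split for some adapted $U\supset K$.*

**3.8. Proof.** Add these connected components to $K$, delete the rest of $O(C^*)$ from $X$, and pass to a relatively compact neighbourhood of $K$. There are now finitely many compact components, and after enlarging $K$ we have $O(C^*)\subset\Sigma\subset K$.

Choose the $p_i$ away from the embedded points. Put $\mathcal J=\mathcal I_{C^*}+\mathcal I_\Sigma^{\,c}$, with $c$ so large that $\mathcal J=\mathcal I_{C^*}$ near the $p_i$. Fix $k\ge k_0$. Let $S$ be the germ of the Douady space of $H_k=\{h^k=0\}$ at the finite subspace $C^*\cap H_k$, with universal family $Q$. By flatness, the $g_j$ lift to functions $\hat g_j$ which define $Q$ in $S\times H_k$. Form $\mathcal X$. The subspace $\tilde C=\{s=0,\ u=0\}$ projects isomorphically to $C^*$.

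Over an Artinian base, and on any open part of the curve containing the $p_i$, we have a bijection
$$\{\text{deformations } Z \text{ of } C^* \text{ in } X\}\ \longleftrightarrow\ \{(s,\tilde Z):\ \tilde Z\text{ deforms }\tilde C\text{ in }\mathcal X_s\}.\tag{3.1}$$
Indeed, $h$ is not a zero divisor on $Z$, and $Z\cap H_k$ is flat. This intersection determines $s$, and $\hat g_j|_Z$ is uniquely divisible by $h^k$, which determines $\tilde Z$. Conversely, $\tilde Z$ projects isomorphically to a deformation $Z$ with $Z\cap H_k\subset Q_s$. Both sides of this inclusion are flat with the same central fibre, so they are equal.

Apply Proposition 3.5, and from now on write $\tilde C$ for $\tilde C\cap\Omega$. By Lemma 1.3, a general circle in $\tilde D$ surrounding $Y(K)$ avoids the branch values, the images of embedded or isolated points, and the points where the space of slices is not smooth. Rescale $Y$ to make it the unit circle. For $r_0$ close to $1$ we are then in the situation of 2.1, with $z=Y(0,\cdot)$ and $|Y|<r_0$ on $K$.

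Take a thin neighbourhood in $X$ of $|\tilde C|\cap\{|Y|\le1\}$ and cut it off along $|z|=1$. This gives an adapted $U\supset K$. Put $D=\{|\zeta|<r_2\}$.

**3.9. The space of resolutions.** Let $\Lambda=\mathcal O(\bar D)$, and let $\mathcal I$ be the ideal of $\tilde C$ in $\tilde D\times\mathbb P^n$. By the relative Theorems A and B [GrRe], there is $d\ge1$ such that, for $e\ge d$, the sheaf $\mathcal I(e)$ is generated by its sections and has no higher cohomology on $\bar D\times\mathbb P^n$. Put
$$I=\bigoplus_{e\ge d}H^0(\bar D\times\mathbb P^n,\mathcal I(e))\subset\Lambda[x],\qquad x=(x_0,\dots,x_n).$$
Since $\Lambda$ is a principal ideal domain, $\Lambda[x]/I$ has a finite graded free resolution starting with $\Lambda[x]$. Fix one.

Let $W_0$ be the finite-dimensional space of triples $(s,\zeta,\partial)$, with $(s,\zeta)\in S\times\tilde D$. Here $\partial=(\partial_1,\partial_2,\dots)$ consists of matrices of homogeneous polynomials over $\mathbb C$, of the same sizes and degrees as in the resolution, subject to $\partial_i\partial_{i+1}=0$. The resolution is a section $\sigma_0$ of $W_0$ near $\{0\}\times\bar D$.

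Let $\mathcal Z\subset W_0\times\mathbb P^n$ be the zero space of the row $\partial_1$. The space $\Omega$ is closed in an open subset of $S\times\tilde D\times\mathbb P^n$. By properness, $\mathcal Z$ maps into this open subset once $W_0$ is shrunk around $\sigma_0(\bar D)$. The preimage of $\Omega$ in $\mathcal Z$ is therefore a closed subspace of $W_0\times\mathbb P^n$. Over a Stein neighbourhood of $\sigma_0(\bar D)$ it is defined by finitely many homogeneous polynomials $q_i$, of degree at least $d$, with holomorphic coefficients.

Introduce columns $c_i$ of homogeneous polynomials of the appropriate degrees as new variables, and put
$$W=\{(s,\zeta,\partial,c):\ q_i=\partial_1c_i\ \text{ for all } i\}.$$
Over $W$ the space $\mathcal Z$ lies in $\Omega$. Since $q_i\circ\sigma_0\in I$, the section $\sigma_0$ lifts to a section $\sigma_W$ of $W$. Put $N=\Gamma_S(D,W)$.

**3.10. Two lifting properties.** We use the standard description of flatness by lifting relations over an Artinian algebra [Ar]. A complex of free modules which reduces to a resolution is a resolution of a flat module. Conversely, if a module is flat over $R'$, every free resolution of its reduction to a quotient $R$ lifts to $R'$. Both statements follow by induction on the length, and hold for graded modules without finiteness assumptions.

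In this situation an identity $q=\partial_1c$ also lifts, provided the given lift $q'$ of $q$ lies in the image of $\partial'_1$. To see this, write $q'=\partial_1'c''$. Then $c-c''|_R$ lies in the image of $\partial_2$, so we can correct $c''$ by an element of the image of $\partial_2'$.

*(A) Let $(s',\tilde Z')$ be a deformation over $R'$ of $\tilde C$ in $\mathcal X_{s'}$, defined near $\bar D$. Every point of $N(R)$ inducing its reduction over $D$ lifts to a point of $N(R')$ inducing $(s',\tilde Z')$.*

Put $I'=\bigoplus_{e\ge d}H^0(\mathcal I_{\tilde Z'}(e))$. Since $H^1(\mathcal I(e))=0$, induction on the length shows that $I'$ commutes with base change and has $R'$-flat quotient. These properties persist after tensoring over $\Lambda$ with $\mathcal A(D)$, which is torsion-free and hence flat.

The entries of the given $\partial_1$ vanish on $\tilde Z'|_R$ over the open disc. They belong to $I'|_R\otimes_\Lambda\mathcal A(D)$. Indeed, the $\Lambda$-module $H^0(\mathcal O_{\tilde Z'|_R}(e))$ is the sum of a finite free module and a torsion module supported inside $D$. So its tensor product with $\mathcal A(D)$ injects into its tensor product with $\mathcal O(D)$.

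By Nakayama's lemma these entries generate $I'|_R\otimes_\Lambda\mathcal A(D)$. We can therefore lift $\partial$. As $\tilde Z'\subset\mathcal X_{s'}$, the lifted $q_i$ vanish on $\tilde Z'$. They lie in $I'\otimes_\Lambda\mathcal A(D)$ by the same injectivity, so the $c_i$ lift too. This proves (A).

*(B) Near $\sigma_W(\zeta)$, for $r_0\le|\zeta|\le r_2$, the space $\mathcal Z$ defines a smooth map $\rho:W\to\mathcal H^Y$.*

At such $\zeta$ the module $\Lambda[x]/I$ has no torsion, so the resolution specializes to a resolution. Hence $\mathcal Z$ is flat there, and $\rho$ is defined. The sequence
$$0\to\mathcal I\xrightarrow{\ Y-\zeta\ }\mathcal I\to\mathcal I_{\tilde C_\zeta}\to0$$
shows, for $e\ge d$, that $H^1(\mathcal I_{\tilde C_\zeta}(e))=0$ and that $I_e$ specializes to $H^0(\mathcal I_{\tilde C_\zeta}(e))$. The proof of (A), with $\mathbb C$ in place of $\Lambda$ and $\mathcal A(D)$, now shows that $\rho$ is formally smooth. As a map of finite-dimensional spaces, it is smooth.

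**3.11. End of the proof.** By (B) and 2.1, $W\to S\times\tilde D$ is smooth along $\sigma_W(\partial D)$. Lemma 1.9 gives $N=M_0\times B$. Composition with $\rho$ defines $\chi:N\to\mathcal A(r_0,r_2)^m$, and
$$d\chi(T_0B)=G\,\mathcal A(D)^l,\qquad G=d\rho\circ\Xi .$$
The matrix $G$ has rank $m$ on $\partial D$. By Remark 2.4, Lemma 2.2 applies and yields a split germ $N'$.

A finite free complex which resolves on the central fibre resolves an anaflat sheaf near that fibre [Dou, §8]. So $N$ carries a holomorphic family in $\mathcal X$. Its projection to $X$ is again a holomorphic family. This is clear off $H$. Near $p_i$ we slice with $h$: the projection embeds every finite subspace close to a slice of $\tilde C$, and so induces a holomorphic map of Douady spaces.

Together with $\phi$, this family gives a morphism from $N'$ to the product $\mathcal P$ of 3.3. By Lemma 2.2, on Artinian points it is the canonical morphism of a bordered family. By Lemma 1.7 i), it therefore factors through a morphism
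$$\gamma:N'\to\mathcal M(U).$$

This morphism is formally smooth. Let $Z'$ be a bordered family over $R'$ whose reduction is $\gamma(\nu,\phi)$. By (3.1) and (A), $\nu$ lifts to a point $\nu'$ inducing $Z'$ over $D$. Let $\phi'$ be the $z$-slices of $Z'$. Then $(\nu',\phi')\in N'(R')$ is the required lift.

By the last assertion of Lemma 2.2, $T_0\mathcal M(U)$ has finite codimension in the Hilbert space $(\mathcal A_1^+)^m\times\mathbb C^a$ of Proposition 3.2. Lemma 1.7 ii) shows that $\mathcal M(U)$ is split. ∎

## 4. Applications and related questions

**4.1. Proof of the Main Theorem.** Existence and universality are Proposition 3.2. Theorem 3.7 gives (a)⇒(c), and (c)⇒(b) is immediate.

Suppose that (a) fails, and let $U\supset K$ be adapted. Then $O(C^*)$ meets $\partial U$. Prolong $C^*\cap U$ across the collar to a curve $C^+$ ending at $|z|=1+\varepsilon$. It has a non-compact obstructed component $C_1$. Contracting the finitely many compact components of $C^+$ gives a Stein space. Hence some $z'\in\mathcal O(C^+)$ is non-constant on $C_1$, and global sections generate $\mathcal N_{C^+}$ off the compact components.

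Near a general point of $C_1\cap U$, extend $z'$ to a projection. Choose a small disc $D'$ over which the corresponding space $\mathcal H'$ is as in Lemma 1.3 ii). Slicing gives $\kappa:\mathcal M(U)\to\Gamma(D',\mathcal H')$. The elements of $H^0(C^+,\mathcal N_{C^+})$ define tangent vectors to $\mathcal M(U)$. Their images under $d\kappa$ form a $\mathbb C[\zeta]$-module whose values span $\mathbb C^m$. By Lemma 1.5, $\mathcal M(U)$ is not of finite type. ∎

**4.2. Corollary.** *Conditions (a)–(c) hold for every compact $K\subset|C^*|$ in each of the following cases:*

*i) $X$ is a manifold of dimension at most three;*

*ii) $X$ is arbitrary, and $\mathcal I_{C^*}$ is generated by a regular sequence at the general point of every component.*

*For each $n\ge4$ there is a curve in $\mathbb C^n$ for which they fail whenever $K\neq\emptyset$.*

**4.3. Proof.** In case i), take a coordinate function as the projection at a general point. Then $\mathcal H$ is locally the product of a disc and the Hilbert scheme of points on a manifold of dimension at most two. This is smooth by Fogarty's theorem [Fo]. In case ii), the flat deformations are given by arbitrary lifts of the regular sequence. In both cases $O(C^*)=\emptyset$.

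For $n\ge4$, let $Q\subset\mathbb C^{n-1}$ have ideal $(w_1,w_2,w_3)^2+(w_4,\dots,w_{n-1})$. The Hilbert scheme of four points is irreducible of dimension $4(n-1)$ [CEVV]. Its tangent space at $Q$ has dimension $18+4(n-4)=4(n-1)+6$. So the curve $\mathbb C\times Q$ is obstructed. ∎

**4.4.** The corollary of [Sh] on sequences carries over. Assume (a), and let $C_\nu\to C^*$, in the sense that these curves form a continuous family over $\mathbb N\cup\{\infty\}$. For large $\nu$, the curve $C_\nu\cap U$ is a point of $M_0\times B$ near $0$. Any point of a finite-dimensional germ close to $0$ is joined to $0$ by a holomorphic disc. Hence $C_\nu\cap U$ and $C^*\cap U$ belong to one holomorphic family over a disc.

**4.5. Cycles.** Now let $X$ be a manifold of dimension $n\ge3$, and let $C^*=\sum m_iC_i$ be an effective 1-cycle. Let $O$ be the union of the components with $m_i\ge2$. Analytic families of cycles are understood in Barlet's sense.

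We use two results from [Ba], [BM]. Compact cycles in a complex space have a universal finite-dimensional parameter space. Continuous and analytic families are preserved by holomorphic maps which are proper on the supports, also when these maps depend continuously, resp. holomorphically, on the parameter.

Let $U$ be adapted to $|C^*|$, with $O\cap\partial U=\emptyset$. Cycles close to $C^*\cap U$ and supported near its closure are graphs in the collar. We call them *bordered* if their slices $\phi$ lie in $\mathcal A(r_1,1)^m$. We topologize them by weak convergence together with the norm of $\phi$.

**4.6. Theorem.** *Let $K\subset|C^*|$ be compact.*

*i) Suppose that every connected component of $O$ meeting $K$ is compact. Then, for some adapted $U\supset K$, the germ of bordered cycles at $C^*\cap U$ is homeomorphic to a split germ $M_0\times B$ with $M_0$ reduced. A family over a reduced complex space is analytic, with holomorphic $\phi$, if and only if the induced map to $M_0\times B$ is holomorphic.*

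*ii) Otherwise no adapted $U\supset K$ has a moduli space of cycles of finite type. Precisely, no germ of finite type carries a family of cycles in $U$ whose local power sums are morphisms, and from which every analytic one-parameter deformation of $C^*$ near $\bar U$ is induced by a holomorphic map.*

**4.7. Proof of i).** As in 3.8, we may assume $O\subset\Sigma\subset K$. Near $p_i$ choose coordinates $(h,w)$ with $\Sigma_i=\{w=0\}$, and let $m_i$ be the multiplicity of $\Sigma_i$. Choose linear forms $\ell_j(w)$ whose $m_i$-th powers span the forms of degree $m_i$. Near $p_i$ these powers generate $\mathcal J=\prod\mathcal I_{\Sigma_i}^{m_i}$. Fix $k\ge k_0$.

For a nearby cycle $Z$ with local branches $w^{(a)}(h)$, put
$$P_j^Z(h,t)=\prod_a\big(t-\ell_j(w^{(a)}(h))\big).$$
Let $s(Z)$ list the non-leading coefficients of all the $P_j^Z$ modulo $h^k$, and let $S$ be the vector space of such lists. Let $\hat g_j(s,h,w)$ be the corresponding truncated polynomial evaluated at $t=\ell_j(w)$. Form $\mathcal X$, and choose $Y$, $U$ and $D$ as in 3.8. The functions
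$$u_j=h^{-k}\big(\hat g_j(s(Z),h,w)-P_j^Z(h,\ell_j(w))\big)$$
are holomorphic and lift $Z$ to $\mathcal X_{s(Z)}$. A cycle near $\tilde C$ has no component over $H$. So lifting and projection identify the cycles near $C^*$ with the pairs $(s,\tilde Z)$ near $(0,\tilde C)$ such that
$$|\tilde Z|\subset\mathcal X_s,\qquad s(\mathrm{pr}_*\tilde Z)=s.\tag{4.1}$$

By Proposition 3.5 i) and Theorem B, there are vector fields $\xi_1,\dots,\xi_l$ on $\mathcal X^\circ$ with the following properties. They annihilate $s$ and $Y$, and they are divisible by $h^k$ near $H$. For each $\zeta\in\partial D$, they span the direct sum of the vertical tangent spaces at the points of $\tilde C_\zeta$. For small $a\in\mathcal A(D)^l$, let $g_a$ be the time one flow of $\xi=\sum a_i(Y)\xi_i$.

These flows preserve (4.1). By Newton's identities, $s(Z)$ is determined by the integrals of the forms $\omega=\ell_j^{\,b}h^{-c}dh$, with $1\le c\le k$, over the contour $Z\cap\{|h|=\varepsilon\}$. The derivative of such an integral along the flow is the integral of $i_\xi d\omega$. This form is holomorphic, so its integral vanishes by Stokes' theorem.

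The flows act holomorphically on the $Y$-slices $\chi\in\mathcal A(r_0,r_2)^m$. The derivative of the action is $a\mapsto Ga$, with $G$ of rank $m$ on $\partial D$. Let $\Pi_q$ retain the Laurent terms of degree greater than $q$. By Remark 2.4 and the density of polynomials, $\Pi_qG$ is onto the range of $\Pi_q$ for large $q$. Let $B$ be a closed complement of its kernel. By the implicit function theorem, for each nearby pair (4.1) over $D$ with slices in $\mathcal A(r_0,r_2)^m$ there is a unique small $b\in B$ with
$$\Pi_q\,\chi(g_{-b}\tilde Z)=0 .$$
It depends holomorphically on $(s,\chi)$.

The cycles with $\Pi_q\chi=0$ can be compactified. On a boundary annulus where $Y$ has degree $e$, use coordinates $(s,y,v)$ with $y^e=Y$ and $\tilde C=\{s=0,\ v=0\}$. We take as slices of a graph the functions $\chi_j$ in $v(y)=\sum_{j<e}y^j\chi_j(y^e)$. Attach a chart at $y=\infty$ with fibre coordinate $y^{1-e(q+1)}v$. Then $\Pi_q\chi=0$ says exactly that the graph extends over this chart.

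Thus these cycles are the compact cycles near the completion of $\tilde C$ which satisfy (4.1). They form a finite-dimensional reduced germ $M_0$. The map $(\tilde Z,b)\mapsto g_b\tilde Z$ parametrizes the pairs over $D$ by $M_0\times B$, and Lemma 2.2 attaches the collar up to $|z|=1$. Every operation used, and its inverse, preserves continuous and analytic families. This proves i). ∎

**4.8. Proof of ii).** Prolong the cycle beyond $\partial U$ as in 4.1. It has a non-compact component $C_1$ of multiplicity $m\ge2$. On a Stein neighbourhood of $C_1$ choose a function $z'$ which is non-constant on $C_1$. At a general point of $C_1\cap U$ take coordinates $(z',w)$ with $C_1=\{w=0\}$.

The power sums of degrees $1,\dots,m$ of the branches of a nearby cycle take values in the image of $\operatorname{Sym}^m\mathbb C^{n-1}$ in the space of symmetric tensors
$$\mathbb V=\bigoplus_{e=1}^m S^e\mathbb C^{n-1}.$$
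Since $\dim\mathbb V>m(n-1)$, a non-zero polynomial vanishes on this image.

Let $\xi$ be a vector field on the Stein neighbourhood with $\xi z'=0$, and let $1\le e\le m$. Then
$$Z_t=C^*-eC_1+\sum_{\lambda^e=t}\exp(\lambda\xi)\,C_1$$
is an analytic family near $\bar U$. The derivative of its power sums at $t=0$ has component $e\,\xi^e$ in degree $e$ and vanishes in higher degrees. By Theorem A and polarization, the values of these derivatives span $\mathbb V$.

Replacing $\xi$ by $p(z')\xi$ multiplies the whole derivative by $p^e$, and the $e$-th powers span $\mathbb C[\zeta]$. So the linear span of the derivatives is a $\mathbb C[\zeta]$-module. Lemma 1.5 excludes a parameter space of finite type. ∎

**4.9.** Two questions are not addressed here. One is the case of subspaces of dimension greater than one, raised in [Sh]. The other is whether the conclusion of 4.4 can persist when no moduli space of finite type exists.
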